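# The Kazhdan–Lusztig map of a symmetric space

Claude

*Autonomous unpublished manuscript*

Let $G$ be a connected reductive group over $\mathbf C$ with an involution $\theta$, and let $K=(G^\theta)^0$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $\mathcal N$ be the nilpotent cone of $\mathfrak p$.

Extending a construction of [KL, 9.1], Lusztig [L1, §14] defined a map $\Psi$ from the $K$-orbits on $\mathcal N$ to the conjugacy classes of a finite group. He showed that $\Psi$ is bijective for $(GL_{2n},Sp_{2n})$ and $(SO_{2n},SO_{2n-1})$, and neither injective nor surjective for $(GL_4,GL_2\times GL_2)$. For diagonal symmetric spaces, Yun [Y] later proved that $\Psi$ is injective and found its image. We know of no other cases that have been treated.

Here we treat all symmetric spaces. We determine the image of $\Psi$ in the little Weyl group and decide when $\Psi$ is surjective. For simply connected $G$ we decide when it is injective. The proofs use Yun's theorems, but not the conjectures left open in [Y].

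## Contents

1. Notation.
2. Statement of results.
3. Generic lifts.
4. Reduction types.
5. An inequality.
6. Small representations.
7. Reduction types in $\mathfrak g$.
8. The first inclusion.
9. Limits.
10. The second inclusion.
11. Surjectivity.
12. Failure of injectivity.
13. The injective cases.
14. Example: $(GL_{p+q},GL_p\times GL_q)$.
15. Final comments.

## 1. Notation

Fix a Cartan subspace $\mathfrak a\subset\mathfrak p$, with normalizer $N$ and centralizer $Z$ in $K$. Put $W=N/Z$ and $\mathcal W=N/Z^0$. Let $R$ be the restricted root system. The quotient map $\chi:\mathfrak p\to\mathfrak c=\mathfrak a/W$ has a section [KR]. Fix a nondegenerate symmetric form $(\,,)$ on $\mathfrak g$ invariant under $G$ and $\theta$.

Let $R_H=\{\alpha\in R;\ 2\alpha\notin R\}$. There is a $\theta$-stable connected reductive subgroup $H\subset G$ with Cartan subalgebra $\mathfrak a$ and root system $R_H$ (compare [BT, 7.2]). Its Lie algebra is generated by $\mathfrak a$ and vectors $e_\alpha,\theta e_\alpha$, where $\alpha$ is simple in $R_H$, $e_\alpha\in\mathfrak g_\alpha$ and $(e_\alpha,\theta e_\alpha)\ne0$. We also write $\chi$ for $\mathfrak h\to\mathfrak c$. Put $D=\prod_{\alpha\in R_H}\alpha$, a function on $\mathfrak c$.

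Let $\mathfrak o=\mathbf C[[\epsilon]]$ and $F=\mathbf C((\epsilon))$, with valuation $v$. For sufficiently divisible $m$, let $F_m=\mathbf C((\epsilon^{1/m}))$, with standard Galois generator $\sigma$. The words "open" and "dense", applied to sets of power series, refer to their truncations. By Steinberg's theorem, torsors over $F$ under connected linear groups are trivial.

For a $W$-module $U$ and $w\in W$, set
$$U_w=\{u\in U(F_m);\ w\sigma(u)=u\},\qquad c_U(w)=\operatorname{codim}U^w.$$
The lattices $U_w^{\ge0},U_w^{>0},U_w^{>-1}$ are defined by the indicated conditions on the valuation. The quotient $U_w^{>-1}/U_w^{\geq0}$ has length $c_U(w)$. For a nondegenerate invariant form on $U$, these two lattices are dual to each other.

Call $\gamma\in\mathfrak p(F)$ *regular* if $D(\gamma)\ne0$. Then $\gamma=\operatorname{Ad}(g)a$ with $g\in K(F_m)$ and $a\in\mathfrak a(F_m)$. The conjugacy class of $g^{-1}\sigma(g)$ in $\mathcal W$ is the *class* of $\gamma$. Its image $w$ in $W$ is the *type* of $\gamma$. We have $a\in\mathfrak a_w$, and $\mathfrak a_\gamma=\operatorname{Ad}(g)\mathfrak a_w$ is the centralizer of $\gamma$ in $\mathfrak p(F)$.

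For a root $\alpha$, let $o(\alpha)$ be the largest order of an eigenvalue of $w$ on the span of the $w^i\alpha$. Since $\alpha$ is rational, the minimum of $v(\alpha(\cdot))$ on $\mathfrak a_w^{>0}$ is $1/o(\alpha)$. Following [Y], we call $\gamma$ (or $a$) *shallow* if $a\in\mathfrak a_w^{>0}$ and $v(\alpha(a))=1/o(\alpha)$ for all $\alpha$.

These notions apply to a reductive group, viewed as a diagonal symmetric space. They also apply over the algebraic closure $\mathbf K$ of $\mathbf C((t))$, which is isomorphic to $\mathbf C$.

## 2. Statement of results

A *lift* of $x\in\mathcal N$ is an element $\gamma\in\mathfrak p(\mathfrak o)$ with $\gamma(0)=x$. Let $d(x)$ be the minimum of $v(D(\gamma))$ over all lifts. The lifts attaining it are called *generic*; they form a dense open set.

Lusztig's $\Psi(x)$ is the class of a generic lift (see 3(a)). Let $\bar\Psi(x)$ be its type. If $Z$ is connected, as in all the examples of [L1, §§15–17], then $\bar\Psi=\Psi$. Let $\mathrm{KL}$ denote the corresponding map for the group $H$.

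(a) *The maps $\bar\Psi$ and $\mathrm{KL}$ have the same image. Thus $\bar\Psi=\mathrm{KL}\circ\rho$ for a unique surjection $\rho$ from the $K$-orbits on $\mathcal N$ to the nilpotent $H$-orbits. Moreover:*

- *$\rho$ preserves closure relations;*
- *every function on $\mathfrak c$ vanishes to the same order along an orbit $C\subset\mathfrak p$ as along $\rho(C)\subset\mathfrak h$;*
- *every nilpotent $H$-orbit $\mathcal O$ contains some $x\in\mathfrak p$ with $\rho(Kx)=\mathcal O$.*

(b) *$\Psi$ is surjective if and only if $Z$ is connected and every component of $R$ has type $A_n$ or $BC_1$.*

(c) *If $\Psi$ is injective, then every irreducible factor of $(\mathfrak g,\mathfrak k)$ on which $\theta\neq1$ is diagonal or is one of*
$$(\mathfrak{sl}_n,\mathfrak{so}_n),\quad(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n}),\quad(\mathfrak{sp}_{2n},\mathfrak{gl}_n),\quad(\mathfrak{so}_{n+1},\mathfrak{so}_n),\quad(\mathfrak e_6,\mathfrak f_4).$$
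*The converse holds if $G$ is semisimple and simply connected.*

In particular, $\Psi$ is bijective for $(E_6,F_4)$, the almost diagonal example of [L1, §2] not covered there.

## 3. Generic lifts

Let $B=\mathbf C[[t_1,\dots,t_n]]$, and let $\gamma_t\in\mathfrak p(B[[\epsilon]])$ be such that $D(\gamma_t)$ is a power of $\epsilon$ times a unit. By Abhyankar's lemma, $\operatorname{Spec}B((\epsilon))$ and $\operatorname{Spec}F$ have the same finite étale coverings. Apply this to the $\mathcal W$-covering $K/Z^0\times\mathfrak a_{\rm reg}\to\mathfrak p_{\rm reg}$.

It follows that $\gamma_0$ has the same class as the generic member of the family. Also, the element $a$ attached to $\gamma_0$ extends to $a_t\in\mathfrak a(B[[\epsilon^{1/m}]])$ with $w\sigma(a_t)=a_t$ and $\chi(a_t)=\chi(\gamma_t)$.

(a) *All generic lifts of $x$ have the same class. If $x'\in\overline{Kx}$ has a lift $\gamma'$ with $v(D(\gamma'))=d(x)$, then $\Psi(x')=\Psi(x)$.*

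For the first assertion, join two generic lifts by a line. For the second, semicontinuity gives $d(x')\ge d(x)$, so $\gamma'$ is generic. Now use the family $\gamma'+x_t-x'$, where $x_t$ is an arc with $x_0=x'$ and generic point in $Kx$.

(b) *A generic lift $\gamma=\operatorname{Ad}(g)a$ of type $w$ is shallow, and $\operatorname{Ad}(g)\mathfrak a_w^{\ge0}\subset\mathfrak p(\mathfrak o)$. The image under $\chi$ of the set of generic lifts of $x$ is dense in $\chi(\mathfrak a_w^{>0})$.*

For groups, shallowness is due to Yun, by a different argument.

Identify $\mathfrak a_\gamma$ with $\mathfrak a_w$, and let $\operatorname{pr}:\mathfrak p(F)\to\mathfrak a_w$ be the orthogonal projection. Its kernel is $[\mathfrak k(F),\gamma]$. Since $\mathfrak a\to\mathfrak c$ is finite, $\mathfrak a_w\cap\mathfrak p(\mathfrak o)\subset\mathfrak a_w^{\ge0}$. Passing to dual lattices gives
$$\operatorname{pr}(\epsilon\,\mathfrak p(\mathfrak o))\supset\mathfrak a_w^{>0}.\tag{c}$$

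Let $\xi\in\epsilon\,\mathfrak p(\mathfrak o)$ and $\gamma_t=\gamma+t\xi$. As $\gamma$ is generic, $D(\gamma_t)$ is $\epsilon^{d(x)}$ times a unit, so $a_t$ is defined. It vanishes at $\epsilon=0$ because $\chi(x)=0$. By unique factorization, each $\alpha(a_t)$ is a power of $\epsilon^{1/m}$ times a unit.

The derivative of $a_t$ at $t=0$ is $\operatorname{pr}\xi$. Therefore
$$\operatorname{pr}\xi\in\mathfrak a_w^{>0},\qquad v(\alpha(\operatorname{pr}\xi))\ge v(\alpha(a))\quad(\alpha\in R).$$
Together with (c), this shows that $a$ is shallow and that (c) is an equality. Dualizing that equality gives $\mathfrak a_w^{\ge0}\subset\mathfrak p(\mathfrak o)$.

Finally, choose $\xi_i$ whose projections form a basis of a truncation of $\mathfrak a_w^{>0}$. For the family $\gamma+\sum t_i\xi_i$, the map $t\mapsto a_t$ is an isomorphism onto the formal neighbourhood of $a$ in that truncation. This proves density.

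## 4. Reduction types

In this section and the next, $H$ may be any connected reductive group with Cartan subalgebra $\mathfrak a$.

Let $\gamma\in\mathfrak h(F)$ be regular, with $a\in\mathfrak a_w^{>0}$. A *reduction type* of $\gamma$ is an orbit $H\gamma'(0)$, where $\gamma'\in\mathfrak h(\mathfrak o)$ is $H(F)$-conjugate to $\gamma$. The set of reduction types depends only on $\chi(\gamma)$ and can be computed on each simple factor separately.

Let $\Phi$ be Lusztig's map from conjugacy classes in $W$ to nilpotent $H$-orbits [L2]. We use the following results.

(a) *If $\gamma$ is shallow, then $\Phi(w)$ is a minimal reduction type. For $a$ in a dense open subset of $\mathfrak a_w^{>0}$ it is the only minimal one* [Y, 1.11, 1.14].

(b) *$\mathrm{KL}(\mathcal O)$ is the unique class in $\Phi^{-1}(\mathcal O)$ at which $c_{\mathfrak a}$ is largest* [Y, 1.14], [L2, 0.2]. *In particular, $\mathrm{KL}$ is injective and its image contains every elliptic class.*

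(c) *The minimal reduction type is unique for every $\gamma$ if $H$ has type $A$. It is unique for shallow $\gamma$ of elliptic type if $H$ has type $D$* [Y, 1.18, 1.19].

The next fact is essentially [Y, 3.2].

(d) *Let $M$ be a Levi subgroup, $\gamma\in\mathfrak m(F)$, and $\gamma'\in\mathfrak h(\mathfrak o)$ an $H(F)$-conjugate of $\gamma$. Then some $M(F)$-conjugate $\gamma''\in\mathfrak m(\mathfrak o)$ of $\gamma$ satisfies $\gamma''(0)\in\overline{H\gamma'(0)}$.*

Indeed, by the Iwasawa decomposition we may assume that $\gamma'$ is conjugate to $\gamma$ under a parabolic subgroup with Levi factor $M$. Take for $\gamma''$ its projection to $\mathfrak m$.

## 5. An inequality

Let $V$ be an $H$-module with a nondegenerate invariant bilinear form. Its zero weight space $V_0$ is a $W$-module. Let $\gamma=\operatorname{Ad}(g)a\in\mathfrak h(\mathfrak o)$ be regular of type $w$, and put $x=\gamma(0)$. Assume that no nonzero weight of $V$ vanishes on $a$. Writing $V^x$ for the kernel of $x$, we show:
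$$\dim V^x-\dim V_0\ \le\ \sum_{\mu\ne0}\dim V_\mu\cdot v(\mu(a))-c_{V_0}(w).\tag{a}$$

Let $\epsilon^{e_i}$ be the nonzero elementary divisors of $\gamma$ on $V(\mathfrak o)$. The left side is the number of positive $e_i$.

Put $\Lambda_0=V(\mathfrak o)\cap\ker\gamma$ and $\Lambda_1=V(\mathfrak o)\cap\operatorname{im}\gamma$. Let $\ell$ be the length of $V(\mathfrak o)/(\Lambda_0\oplus\Lambda_1)$. Computing the determinant of $\gamma$ on its image gives
$$\sum e_i+\ell=\sum_{\mu\neq0}\dim V_\mu\cdot v(\mu(a)).$$
Zero weight vectors have closed orbits, so $V_0\to V/\!/H$ is finite. Hence $\Lambda_0\subset g(V_0)_w^{\ge0}$. Since $\ell$ is the colength of $\Lambda_0$ in its dual, $\ell\ge c_{V_0}(w)$. This proves (a).

We call $\gamma$ *tight on $V$* if (a) is an equality. This is equivalent to the following two conditions:

(i) $\epsilon V(\mathfrak o)\cap\operatorname{im}\gamma\subset\gamma V(\mathfrak o)$;

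(ii) $g(V_0)_w^{\ge0}\subset V(\mathfrak o)$.

If $\gamma=x+\epsilon\xi_0+\cdots$, then (i) says that the map $\ker x\to\operatorname{coker}x$ induced by $\xi_0$ has corank $\dim V_0$.

Tightness on a direct sum is equivalent to tightness on each summand. By 3(b), if one generic lift of $x$ is tight on $V$, then all are. If $\gamma$ is tight on $\mathfrak h$, then (a) shows that $Hx$ is a minimal reduction type of $\gamma$.

(b) *Generic lifts in $\mathfrak h$ are tight on $\mathfrak h$.*

Condition (ii) is 3(b). For general $\xi_0$, condition (i) says that $\mathfrak h^x$ has index $\dim\mathfrak a$. This is Elashvili's conjecture, now a theorem [CM].

(c) *If $\gamma$ is tight on $\mathfrak h$ and $x\in\Phi(w)$, then $w$ lies in the class $\mathrm{KL}(Hx)$.*

Let $w'$ be the type of a generic lift $\gamma'$ of $x$. Both lifts are tight and $v(D(\gamma'))\le v(D(\gamma))$. Hence $c_{\mathfrak a}(w')\le c_{\mathfrak a}(w)$, and 4(b) applies.

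## 6. Small representations

We return to the notation of §1.

(a) *A generic lift in $\mathfrak h$ is tight on $\mathfrak g$.*

The weights of $\mathfrak g$ lie in $R\cup\{0\}$. A nontrivial irreducible summand $V$ is therefore a module for one simple factor of $H$. It is the adjoint module, the module whose highest weight is the highest short root, or the standard module in type $C_n$.

The adjoint case is 5(b). In type $G_2$ all restricted roots have the same multiplicity, so only the adjoint module occurs. Three cases remain.

*Type $C_n$.* Let $x$ have Jordan blocks of sizes $\lambda_i$. There is a block diagonal lift in $\mathfrak{sp}_{2n}$ with $\gamma_i^{\lambda_i}=c_i\epsilon$, where the $c_i$ are distinct and nonzero. On an even block, add a multiple of $\epsilon$ times the lowest root vector. On a pair of odd blocks, use $\gamma_i\oplus(-\gamma_i^{\,T})$.

This lift is shallow in $\mathfrak{gl}_{2n}$ of cycle type $\lambda$. Since $\mathrm{KL}$ takes Jordan type $\lambda$ to cycle type $\lambda$ in type $A$, the lift is generic in $\mathfrak{gl}_{2n}$. The same is then true for a dense open set of lifts in $\mathfrak{sp}_{2n}$. By 5(b) these are tight on $\mathfrak{gl}_{2n}=\mathfrak{sp}_{2n}\oplus\Lambda^2\mathbf C^{2n}$.

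Such a lift has $\lambda_i$ eigenvalues of valuation $1/\lambda_i$ for each $i$. Thus $v(\det\gamma)$ is the number of blocks, and it is also tight on $\mathbf C^{2n}$.

*Type $B_n$, $V=\mathbf C^{2n+1}$.* The space $V^x$ has odd dimension, and a general $\xi_0$ induces a general alternating form on it. This form has corank one, so (i) holds.

Let $u=u_0+\epsilon u_1+\cdots$ generate $\Lambda_0$. For (ii) it suffices to show $v((u,u))\le1$. The vector $u_0$ spans a general line in $V^x$. If $V^x$ is not totally isotropic, then $(u_0,u_0)\ne0$.

Otherwise $u_0=xy$ with $y\notin V^x$. From $xu_1=-\xi_0u_0$ we get $(u_0,u_1)=(y,\xi_0u_0)$. This number can be varied without changing the form on $V^x$, so it is nonzero in general.

*Type $F_4$, $\dim V=26$.* Here $V_0$ is the two-dimensional representation of $W/W(D_4)=S_3$. We must check that
$$\sum_{\beta\ \rm short}1/o(\beta)-c_{V_0}(w)=\dim V^x-2.$$
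This holds in every row below. The second column comes from [L2, 2.3] and 4(b), and the last from [Lw]. The third lists the numbers $o(\beta)$ for the 24 short roots, with multiplicities as exponents.

| $x$ | $w$ | $o(\beta)$ | $c_{V_0}(w)$ | $\dim V^x$ |
|---|---|---|---|---|
| $0$ | $1$ | $1^{24}$ | 0 | 26 |
| $A_1$ | $A_1$ | $2^{12}1^{12}$ | 0 | 20 |
| $\tilde A_1$ | $2A_1$ | $2^{20}1^4$ | 0 | 16 |
| $A_1+\tilde A_1$ | $4A_1$ | $2^{24}$ | 0 | 14 |
| $A_2$ | $A_2$ | $3^{18}1^6$ | 0 | 14 |
| $\tilde A_2$ | $\tilde A_2$ | $3^{24}$ | 2 | 8 |
| $A_2+\tilde A_1$ | $A_2+\tilde A_1$ | $3^{18}2^6$ | 1 | 10 |
| $B_2$ | $A_3$ | $4^{20}2^21^2$ | 0 | 10 |
| $\tilde A_2+A_1$ | $A_2+\tilde A_2$ | $3^{24}$ | 2 | 8 |
| $C_3(a_1)$ | $A_3+\tilde A_1$ | $4^{20}2^4$ | 1 | 8 |
| $F_4(a_3)$ | $D_4(a_1)$ | $4^{24}$ | 0 | 8 |
| $B_3$ | $D_4$ | $6^{18}2^6$ | 0 | 8 |
| $C_3$ | $C_3+A_1$ | $6^{24}$ | 2 | 4 |
| $F_4(a_2)$ | $F_4(a_1)$ | $6^{24}$ | 2 | 4 |
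| $F_4(a_1)$ | $B_4$ | $8^{24}$ | 1 | 4 |
| $F_4$ | $F_4$ | $12^{24}$ | 2 | 2 |

This proves (a).

## 7. Reduction types in $\mathfrak g$

In this section we assume that $R$ has no component of type $F_4$. Let $\hat\gamma=\operatorname{Ad}(g)a$, with $g\in H(F_m)$, be a generic lift in $\mathfrak h$ of a nilpotent element $\hat x$. Let $w$ be its type.

(a) *Suppose that $a$ lies in a suitable dense open subset of $\mathfrak a_w^{>0}$. If $\gamma\in\mathfrak g(\mathfrak o)$ is $G(F)$-conjugate to $\hat\gamma$, then $\hat x\in\overline{G\gamma(0)}$.*

Let $\mathfrak z$ be the centralizer of $\mathfrak a$ in $\mathfrak g$. The element $w$ acts on it through $N_H(\mathfrak a)$. Choose a Cartan subalgebra $\mathfrak s$ of $\mathfrak z^w$. Its centralizer $\mathfrak t$ in $\mathfrak z$ is a Cartan subalgebra of $\mathfrak g$, and $\mathfrak t=\mathfrak a\oplus(\mathfrak t\cap\mathfrak k)$.

Put $G'=Z_G(\mathfrak s)$. Then $w$ acts on $\mathfrak t$ as an element $\tau$ of the Weyl group of $G'$. It commutes with $\theta$, and it is elliptic because $\mathfrak t^\tau=\mathfrak s$. No root of $G'$ vanishes on $\mathfrak a$.

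By 6(a) and (ii), $\operatorname{Ad}(g)\mathfrak s\subset\mathfrak g(\mathfrak o)$. For general $s\in\mathfrak s$, the element $\operatorname{Ad}(g)s$ is thus an $\mathfrak o$-point of the closed orbit $Gs$. By Hensel's lemma there is $k\in G(\mathfrak o)$ with $kg\in G'(F_m)$.

The element $\gamma'=\operatorname{Ad}(k)\hat\gamma\in\mathfrak g'(\mathfrak o)$ is regular of type $\tau$. Conditions (i) and (ii) pass from $\mathfrak g$ to its summand $\mathfrak g'$. Hence $G'\gamma'(0)$ is a minimal reduction type of $\gamma'$ in $G'$. By 4(d), it suffices to show that it is the only one.

The involution $\iota=-\theta$ preserves a positive system of roots of $G'$, namely one defined by a general element of $\mathfrak a$. Consider a simple factor of $G'$.

If $\iota$ moves this factor, or fixes each of its roots, then $\mathfrak a$ projects onto its Cartan subalgebra. In this case 4(a) applies for general $a$.

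Otherwise $\iota$ induces a nontrivial diagram involution. The factor is not of type $E_6$, since $R$ would then contain $F_4$. In type $A$ we use 4(c).

In type $D$, the $(-1)$-eigenspace of $\iota$ is a line, on which $\tau$ has order at most 2. For each root $\alpha$ of the factor, ellipticity gives $o(\alpha|_{\mathfrak a})\ge2$. Thus $o(\alpha)=o(\alpha|_{\mathfrak a})$. The component of $\gamma'$ is therefore shallow, and 4(c) applies again. This proves (a).

## 8. The first inclusion

(a) *The image of $\bar\Psi$ is contained in the image of $\mathrm{KL}$.*

We may assume that $R$ is irreducible. Let $\gamma=\operatorname{Ad}(g)a$ be a generic lift of $x\in\mathcal N$, of type $w$. By 3(b), we may take $a$ in any prescribed dense open subset of $\mathfrak a_w^{>0}$. By 4(b), we may assume that $w$ is not elliptic.

Choose a general $s\in\mathfrak a^w$, and put $L=Z_G(s)$ and $\mathfrak u=[s,\mathfrak g]$. By 3(b), $\operatorname{Ad}(g)s$ is an $\mathfrak o$-point of $Ks$. After conjugating by $K(\mathfrak o)$ we may assume that $g$ centralizes $s$. Then $\gamma\in\mathfrak l(\mathfrak o)$. We show:
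$$\epsilon\,\mathfrak u(\mathfrak o)\subset[\gamma,\mathfrak u(\mathfrak o)].\tag{b}$$

Let $\xi\in\epsilon(\mathfrak u\cap\mathfrak p)(\mathfrak o)$. Take $\gamma_t=\gamma+t\xi$ and $a_t$ as in §3. Let $\chi_i$ be basic invariants on $\mathfrak p$. At a regular element, their gradients form a basis of its Cartan subspace.

Write $s=\sum c_i\nabla\chi_i(a_t)$. Since $s$ and $a_t$ are fixed by $w\sigma$, the coefficients $c_i$ lie in $\mathbf C[[t]]((\epsilon))$. Put
$$s_t=\sum c_i\nabla\chi_i(\gamma_t).$$
Then $s_0=s$ and $[s_t,\gamma_t]=0$. Over $\mathbf K$, the lift $\gamma_t$ is generic and $s_t$ is conjugate to $s$. By 3(b), $s_t$ has no pole in $\epsilon$.

Differentiating at $t=0$ gives $[s,\xi]\in[\gamma,\mathfrak p(\mathfrak o)]$. The operator $\operatorname{ad}s$ commutes with $\operatorname{ad}\gamma$, is invertible on $\mathfrak u$, and exchanges $\mathfrak u\cap\mathfrak p$ with $\mathfrak u\cap\mathfrak k$. This proves (b). Consequently
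$$\dim\mathfrak u^x=v(\det(\operatorname{ad}a|_{\mathfrak u})).$$

Now $w$ is elliptic for $H_L=Z_H(s)$. By 4(a), there is $\hat\gamma\in\mathfrak h_L(\mathfrak o)$, conjugate to $a$ under $H_L(F_m)$, whose value $\hat x$ lies in $\Phi_{H_L}(w)$. By 4(b) and 3(b), it is a generic lift in $\mathfrak h_L$.

Steinberg's theorem shows that $\gamma$ and $\hat\gamma$ are $L(F)$-conjugate. The restricted roots of $L$ form a proper parabolic subsystem of $R$, so they have no component $F_4$. By 7(a), $\hat x\in\overline{Lx}$. Using 5(a), we obtain
$$\dim\mathfrak u^x\le\dim\mathfrak u^{\hat x}\le v(\det(\operatorname{ad}a|_{\mathfrak u}))=\dim\mathfrak u^x.$$

Thus $\hat\gamma$ is tight on the $H_L$-module $\mathfrak u$, and so on its summand $\mathfrak u\cap\mathfrak h$. It is tight on $\mathfrak h_L$ by 5(b). Adding the two equalities shows that it is tight on $\mathfrak h$.

Hence $H\hat x$ is a minimal reduction type in $H$. Since $a$ is general, $H\hat x=\Phi(w)$. Now (a) follows from 5(c).

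We may therefore define $\rho=\Phi\circ\bar\Psi$, and we have $\bar\Psi=\mathrm{KL}\circ\rho$.

## 9. Limits

The following is a properness statement in the spirit of [La]. Let $Y\subset\mathfrak p$ be closed and $K$-stable. Let $b\in\mathfrak c(\mathbf C[[t]][\epsilon])$, and assume that its value $b_0$ at $t=0$ satisfies $D(b_0)\ne0$.

(a) *If $b=\chi(\gamma)$ with $\gamma\in\mathfrak p(\mathbf K[[\epsilon]])$ and $\gamma(0)\in Y(\mathbf K)$, then $b_0=\chi(\gamma_0)$ for some $\gamma_0\in\mathfrak p(\mathfrak o)$ with $\gamma_0(0)\in Y$.*

By a *pair* we mean a $K$-torsor with a section of its associated $\mathfrak p$-bundle, whose image under $\chi$ is $b$. Where $D(b)\ne0$, a pair is the same as an $N$-torsor lifting the $W$-covering $b^*\mathfrak a$. Over a punctured formal disc, Steinberg's theorem shows that a pair is determined by a lift to $\mathcal W$ of the local monodromy in $W$.

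Let $U\subset\mathbf A^1_{\mathbf K}$ be the complement of the zeros of $\epsilon D(b)$. On the formal disc at $0$, take the pair $\gamma$. At the other removed points, take the pairs given by a section of $\chi$.

Choose a finite subgroup $N'\subset N$ meeting every component. The group $\pi_1(U)$ is free on generators of inertia at the removed points. We can therefore lift its monodromy in $W$ to $N'$, with the prescribed local monodromies in $\mathcal W$. The resulting pair on $U$ glues to the local pairs, giving a pair on $\mathbf A^1_{\mathbf K}$.

This pair and the $N'$-covering are defined over some $\mathbf C((t^{1/n}))$. After increasing $n$, Abhyankar's lemma makes the covering unramified at the generic point of $t=0$. The pair then extends to the complement of finitely many closed points in $\mathbf A^1_{\mathbf C[[t^{1/n}]]}$.

This scheme is regular of dimension two. The torsor extends across the missing points by [CS, 6.13], and the section extends by normality. Restrict to $t=0$ and trivialize over $\mathfrak o$. The value at $\epsilon=0$ lies in $Y$ because $Y$ is closed. This proves (a).

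(b) *Let $x\in\mathcal N$, and let $\gamma'\in\mathfrak p[\epsilon]$ be regular with $\gamma'(0)\in\overline{Kx}$. Then $\chi(\gamma')=\chi(\hat\gamma)$ for some $\hat\gamma\in\mathfrak h(\mathfrak o)$ with $\hat\gamma(0)\in\overline{\rho(Kx)}$.*

Choose an arc $x_t$ starting at $\gamma'(0)$, with generic point in $Kx$. For general $\xi\in\mathfrak p[\epsilon]$, the element
$$\gamma_t=x_t+\gamma'-\gamma'(0)+t\epsilon\xi$$
is a generic lift over $\mathbf K$. It is shallow, so by 4(a) an element of $\mathfrak h(\mathbf K((\epsilon)))$ with the same invariants has reduction type $\rho(Kx)$. Apply (a) to the diagonal symmetric space of $H$.

If $x'\in\overline{Kx}$, apply (b) to a sufficiently general polynomial lift of $x'$. By 3(b) and 4(a), $\rho(Kx')\subset\overline{\rho(Kx)}$. Thus $\rho$ preserves closure relations.

## 10. The second inclusion

(a) *Every nilpotent $H$-orbit $\mathcal O$ contains an element $x\in\mathfrak p$ having a lift in $\mathfrak h\cap\mathfrak p$ which is generic as a lift in $\mathfrak h$.*

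Assume first that $\mathcal O$ is even and nonzero. Let $z\in\mathfrak a$ be a neutral element for $\mathcal O$. Let $\mathfrak l\oplus\mathfrak n$ be the parabolic subalgebra of $\mathfrak h$ defined by $z$. Put
$$Y=\mathfrak p\cap H(\mathbf Cz+\mathfrak n).$$
This set is closed, and its nilpotent elements lie in $H\mathfrak n=\bar{\mathcal O}$.

Let $\gamma\in\mathfrak h[\epsilon]$ be a generic lift of an element of $\mathcal O\cap\mathfrak n$. Over $\mathbf K$, the element $tz+\gamma(0)$ is conjugate to $tz$. By successive approximation, $tz+\gamma$ is conjugate under $H(\mathbf K[[\epsilon]])$ to $tz+\epsilon\xi$, with $\xi\in\mathfrak l(\mathbf K[[\epsilon]])$.

The Cartan subalgebra $\mathfrak a$ of $\mathfrak l$ lies in $\mathfrak p$. Using the Kostant–Rallis section for $\mathfrak l$, we may replace $\xi$ by an element of $(\mathfrak l\cap\mathfrak p)(\mathbf K[[\epsilon]])$ with the same invariants. This leaves $\chi(tz+\epsilon\xi)$ unchanged.

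Apply 9(a) to $(H,\theta)$ and $b=\chi(tz+\gamma)$. We obtain $\gamma_0\in(\mathfrak h\cap\mathfrak p)(\mathfrak o)$ with $\chi(\gamma_0)=\chi(\gamma)$ and $\gamma_0(0)\in\bar{\mathcal O}$. As $\mathcal O$ is a minimal reduction type of $\gamma$, we have $\gamma_0(0)\in\mathcal O$. This proves (a) for even orbits, the zero orbit being clear.

In general, the Bala–Carter theorem gives a Levi subalgebra $\mathfrak m\supset\mathfrak a$ of $\mathfrak h$ and an even orbit $\mathcal O_M\subset\mathcal O\cap\mathfrak m$. Choose $x\in\mathcal O_M\cap\mathfrak p$ by the case just treated. Let $w$ be the value at $x$ of the map $\bar\Psi$ for $(H,\theta)$.

A general polynomial lift $\gamma'$ of $x$ in $\mathfrak m\cap\mathfrak p$ is regular in $\mathfrak h$. By 3(b) and 4(a), its only minimal reduction type in $M$ is $\mathcal O_M$. By 9(b), it has a reduction type in $H$ contained in $\overline{\Phi(w)}$. Hence 4(d) gives $\mathcal O\subset\overline{\Phi(w)}$.

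Conversely, 4(a) applied to a general lift of $x$ in $\mathfrak h\cap\mathfrak p$ gives $\Phi(w)\subset\bar{\mathcal O}$. So $\Phi(w)=\mathcal O$, and 8(a) gives $w=\mathrm{KL}(\mathcal O)$. Generic lifts of $x$ in $\mathfrak h\cap\mathfrak p$ and in $\mathfrak h$ are therefore shallow of the same type. They have the same value of $v(D)$, which proves (a).

(b) *A lift $\gamma$ as in (a) is also generic in $\mathfrak p$. Hence $\bar\Psi(x)=\mathrm{KL}(\mathcal O)$.*

Let $\mathfrak p'$ be the orthogonal complement of $\mathfrak h\cap\mathfrak p$ in $\mathfrak p$. Since $\mathfrak a_\gamma\subset\mathfrak h(F)$, we have $\mathfrak p'(F)\subset[\gamma,\mathfrak k(F)]$. By 6(a) and (i),
$$\epsilon\,\mathfrak p'(\mathfrak o)\subset[\gamma,\mathfrak k(\mathfrak o)].$$
It follows that every truncation of the conjugation map
$$K(\mathfrak o)\times\bigl(x+\epsilon(\mathfrak h\cap\mathfrak p)(\mathfrak o)\bigr)\longrightarrow Kx+\epsilon\,\mathfrak p(\mathfrak o)$$
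has surjective differential at $(1,\gamma)$, and so is dominant. The inequality $v(D)\ge v(D(\gamma))$ holds on its image, hence for all lifts of $x$ in $\mathfrak p$. This proves (b).

Finally, the order of vanishing at $x$ of a function $f$ is the minimum of $v(f)$ over the lifts of $x$. If $f$ comes from $\mathfrak c$, then by 3(b) this is the minimum of $v(f)$ on $\chi(\mathfrak a_w^{>0})$. It depends only on the type $w$. The proof of 2(a) is complete.

## 11. Surjectivity

If $\bar\Psi(x)=1$, then 3(b) shows that $x$ lies in a Cartan subspace, so $x=0$. Since $\Psi(0)=1$, no nontrivial element of $Z/Z^0$ represents a value of $\Psi$. Surjectivity therefore forces $Z$ to be connected.

In that case, 2(a) shows that $\Psi$ is surjective exactly when $\mathrm{KL}$ is. By the description of $\Phi$ in [L2, §§1–2], this happens exactly when all simple factors of $H$ have type $A$. This proves 2(b).

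## 12. Failure of injectivity

Suppose that $\mathfrak g$ contains a subalgebra $\mathfrak{sl}_3$ with Chevalley generators $e_1,e_2,f_1,f_2\in\mathfrak p$. Put $x=e_1+e_2$ and $e_3=[e_1,e_2]\in\mathfrak k$. Grade $\mathfrak g$ by the neutral element $h=2[e_1,f_1]+2[e_2,f_2]$ of $x$.

(a) *If $h$ has only the eigenvalues $0,\pm2$ on $\mathfrak p$, then $\Psi$ is not injective.*

Gradings of this kind were used in [PY] in connection with the index of centralizers.

For $y\in\mathfrak p(2)$, let $\Delta(y)$ be the determinant of $(\operatorname{ad}y)^2:\mathfrak g(-2)\to\mathfrak g(2)$. We have $\mathfrak p(2)\subset\overline{Kx}$. Also $\Delta$ does not vanish on $Gx\cap\mathfrak p(2)$, since $Gx\cap\mathfrak g(2)=G(0)x$. On the other hand $\Delta(e_1)=0$, because $[e_1,f_2]=0$.

For a lift $\gamma=x+\epsilon\xi$, the hypothesis on $h$ gives
$$\operatorname{Ad}\bigl(\exp(t\epsilon^{-1}e_3)\bigr)\gamma=\gamma+t[e_3,\xi].$$
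This is a lift of $y_t=x+t[e_3,\xi(0)]\in\mathfrak p(2)$.

When $\xi(0)=f_1$, the line $y_t$ passes through $x$ and $e_1$, so $\Delta(y_t)$ is not constant. The same then holds for some generic lift $\gamma$. Choose $t$ with $\Delta(y_t)=0$. Then $y_t\in\overline{Kx}-Kx$, and $\Psi(y_t)=\Psi(x)$ by 3(a). This proves (a).

We now verify its hypothesis for each irreducible pair omitted from 2(c), using Cartan's classification and the low rank isomorphisms.

Suppose that the pair has equal rank and is neither $(\mathfrak{sp}_{2p+2q},\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q})$ nor $(\mathfrak f_4,\mathfrak{so}_9)$. Choose a Cartan subalgebra in $\mathfrak k$. The long roots form an irreducible system of rank at least two, containing a noncompact root.

There are therefore noncompact long roots $\beta_1,\beta_2$ whose sum $\beta$ is a long root. Take for $e_i$ their root vectors. Then $h=2\beta^\vee$ and $\mathfrak g(\pm4)=\mathfrak g_{\pm\beta}\subset\mathfrak k$, as required.

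The omitted pairs of unequal rank are $(\mathfrak e_6,\mathfrak{sp}_8)$ and $(\mathfrak{so}_{p+q},\mathfrak{so}_p\oplus\mathfrak{so}_q)$ with odd $p\ge5$, $q\ge3$. Each contains $(\mathfrak{so}_6,\mathfrak{so}_4\oplus\mathfrak{so}_2)$ as a subalgebra generated by root vectors, and the same choice works.

For $(\mathfrak{sp}_{2p+2q},\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q})$ with $p\ge2$, $q\geq1$, take $\beta_1=\varepsilon_1-\varepsilon_{p+1}$ and $\beta_2=\varepsilon_{p+1}-\varepsilon_2$. For $(\mathfrak f_4,\mathfrak{so}_9)$, take $\beta_{1},\beta_2=\frac12(\varepsilon_1\pm(\varepsilon_2+\varepsilon_3+\varepsilon_4))$. Here $\mathfrak p$ is $\mathbf C^{2p}\otimes\mathbf C^{2q}$ or the spin module, respectively, and $2(\beta_1+\beta_2)^\vee$ has eigenvalues in $\{0,\pm2\}$ on it.

This proves the first assertion of 2(c).

## 13. The injective cases

Let $G$ be semisimple and simply connected. We may assume that the pair is irreducible. The diagonal case is Yun's theorem, 4(b).

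For $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, $(\mathfrak{so}_{n+1},\mathfrak{so}_n)$ with $n\geq3$, and $(\mathfrak e_6,\mathfrak f_4)$, the group $W$ is $S_n$, $S_2$ and $S_3$, respectively. In each case the number of $K$-orbits on $\mathcal N$ equals the number of conjugacy classes in $W$ [CMc, Ch. 9]. By 2(a), $\bar\Psi$ is surjective, hence bijective.

There remain $(SL(V),SO(V))$ and $(Sp(V),GL(V_+))$. In the second case $V=V_+\oplus V_-$, and $\theta$ is conjugation by the element $J$ acting as $\pm1$ on $V_\pm$. We adapt Yun's description of "skeleta" in types $A$ and $C$.

Let $\gamma$ be a generic lift. Put $E=F[\gamma]=\prod E_i$, a product of fields, and let $\mathfrak o_E$ be its ring of integers. Then $V(F)$ is free of rank one over $E$. We show:

(a) *The lattice $\Lambda=V(\mathfrak o)$ is stable under $\mathfrak o_E$.*

In the first case, $\mathfrak o_E$ is spanned by $1$ and the integral elements of $\mathfrak a_\gamma$. So (a) follows from 3(b).

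In the second case, $\mathfrak a_\gamma$ consists of the elements of $E$ which are odd under the adjoint involution. Its integral elements generate an algebra containing the radical $\mathfrak r$ of $\mathfrak o_E$. This algebra also contains the idempotents of the factors moved by the involution. All these elements preserve $\Lambda$ by 3(b).

Put $\Lambda^+=\mathfrak o_E\Lambda$. Its dual $\Lambda^-$ is the largest $\mathfrak o_E$-submodule of $\Lambda$, so $\mathfrak r\Lambda^+\subset\Lambda^-$. On a factor moved by the involution, $\Lambda^+$ and $\Lambda^-$ agree. On a stable factor, their quotient has length at most one. That length is even because the form is symplectic. Thus $\Lambda^+=\Lambda^-$, proving (a).

An $\mathfrak o_E$-lattice is a product of fractional ideals. Self-duality determines the ideal on each stable factor. On two factors exchanged by the involution, the ideals are determined by self-duality and $J$-stability, since $J$ exchanges these factors. Hence $\Lambda$ is the only self-dual $\mathfrak o_E$-lattice (required to be $J$-stable in the second case).

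Suppose now that $\Psi(x')=\Psi(x)$, and let $\gamma',\gamma$ be generic lifts. Then $\mathfrak a_{\gamma'}=\operatorname{Ad}(k)\mathfrak a_\gamma$ for some $k\in K(F)$ [L1, §14]. The uniqueness just proved gives $k\Lambda=\Lambda$, so $k\in K(\mathfrak o)$. We may therefore assume that $\gamma$ and $\gamma'$ are shallow elements of the same Cartan subspace.

Every shallow element of this subspace acts by a uniformizer on each $E_i\ne F$. Its value at $\epsilon=0$ thus has Jordan blocks of sizes $[E_i:F]$. The shallow elements form a connected set, and the connected components of $Gx\cap\mathfrak p$ are $K$-orbits. Hence $x'\in Kx$. This completes the proof of 2(c).

## 14. Example: $(GL_{p+q},GL_p\times GL_q)$

Let $p\ge q\geq1$. Then $H=Sp_{2q}$. An element $x\in\mathcal N$ has a Jordan basis made of vectors in $\mathbf C^p$ and $\mathbf C^q$, which we mark $+$ and $-$.

For an integer $t\ge0$, let $f(t)$ be the largest $j$ such that some set of at most $t$ Jordan blocks contains at least $j$ vectors of each sign.

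(a) *If $\mu$ is the Jordan type of $\rho(Kx)$, then $t\mapsto\mu_1+\dots+\mu_t$ is the least concave majorant of $2f$.*

Expand the coefficient of degree $2j$ in the characteristic polynomial of $x+\epsilon\xi$, treating the entries of $\xi$ as indeterminates. A term of order $\epsilon^t$ joins $t$ disjoint segments of Jordan chains into cycles. Together these segments contain $j$ vectors of each sign.

Any such collection of segments can be joined. Distinct terms give distinct monomials in $\xi$, so there is no cancellation. By trimming chains at their ends, we see that the order of vanishing of this coefficient is $\min\{t;\ f(t)\ge j\}$.

By 2(a) and §6, the resulting Newton polygon has slope $1/\mu_i$ on an interval of length $\mu_i$, for each $i$. This proves (a).

For $p=q=2$ we recover [L1, §17]. The elements denoted there by $N_1,N_2$ go to $(4)$; $N_3,\dots,N_7$ go to $(2,2)$; $N_8,N_9$ go to $(2,1,1)$; and $0$ goes to $(1^4)$. The class $\gamma_5$ is missed because $\mathrm{KL}$ misses it for $Sp_4$.

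## 15. Final comments

The analogue of Elashvili's conjecture fails for many symmetric spaces [PY]. However, 6(a) and 10(a) show that every nilpotent $H$-orbit contains some $x\in\mathfrak p$ for which it holds: the $\mathfrak k^x$-module $\mathfrak p^x$ has index $\dim\mathfrak a$.

Two questions remain open here. We have characterized $\rho$, but have not found a closed formula like 14(a) for every pair. Also, when $Z$ is disconnected, 2(a) describes the image of $\Psi$ only after projection from $\mathcal W$ to $W$.
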